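\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{D([0,1];E)}
\newcommand{\ca}{c\`adl\`ag}
\newcommand{\eid}{\stackrel{d}{=}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}

\begin{document}

\title[Random series in Skorohod space and the zero--one law]{On the uniform convergence of random series in Skorohod space: a short proof by the zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the partial sums of independent \ca\ processes on $[0,1]$ with values in a separable Banach space. Basse-O'Connor and Rosi\'nski proved that if the finite dimensional distributions of $S_n$ converge to those of a \ca\ process, then $S_n$, suitably centered, converges uniformly with probability one. We give a short and direct proof of their theorem in its full generality. The time interval is covered by finitely many nonrandom pieces, on each of which the limit process has small oscillation with probability greater than $1/2$. L\'evy's inequality and Kolmogorov's zero--one law then dispose of each piece separately. Centering at expectations follows from a single identity, which also shows that one of the original assumptions is redundant.
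\end{abstract}

\maketitle

\section{Introduction}

For a series of independent random vectors in a separable Banach space, convergence in distribution and almost sure convergence are the same thing. This is a part of the It\^o--Nisio theorem \cite{IN1}; a textbook account is in Ledoux and Talagrand \cite{LT}. The theorem is well suited to expansions of processes with continuous paths. It does not cover the uniform convergence of processes with jumps, because the uniform norm makes the space of \ca\ functions nonseparable.

Kallenberg \cite{Kal} treated series in $D[0,1]$ that converge in distribution in the Skorohod topology, and obtained their a.s.\ uniform convergence when the limit has no jump of fixed size and location. Basse-O'Connor and Rosi\'nski \cite{BR} showed that, up to centering, it is enough for the finite dimensional distributions to converge to those of a \ca\ process. Their result, which allows values in a separable Banach space $E$, is Theorem~\ref{thm} below. They applied it to series representations of infinitely divisible processes; for later uses see Balan and Saidani \cite{BS} and Fonseca-Mora \cite{FM}.

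The proof in \cite{BR}, the only one known to us, has several stages. A \ca\ modification of the pointwise limit is constructed first, using the Borel structure of the Skorohod topology. Next, an inductive selection of indices and time points shows that the terms of a Rademacher series with a \ca\ sum tend to zero uniformly. This fact is applied conditionally to randomized blocks of the series, along an arbitrary subsequence. The outcome is convergence in probability, which is then improved to a.s.\ convergence. Centering at expectations takes two more arguments by contradiction, one of them in the auxiliary space $c_0(E)$.

In this paper we replace these stages by the following observation. A \ca\ path has small oscillation on the cells of some finite partition, but the partition depends on the path. As the Poisson process shows, one cannot expect a nonrandom partition to work \emph{on all cells at once} with probability close to one. Compactness does, however, give finitely many nonrandom sets \emph{each} of which works with probability greater than $1/2$ (Lemma~\ref{lem-cover}). For symmetric summands this suffices. By L\'evy's inequality, the tails of the series are small on such a set with positive probability, and by the zero--one law they are small there with probability one (Lemma~\ref{lem-local}). The number of sets is now immaterial, and $S_n$ is a.s.\ uniformly Cauchy. The limit is \ca\ automatically, and the Skorohod topology never appears. Centering at expectations is read off from the identity \eqref{identity}.

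The individual tools are classical. The use of the zero--one law to show that the local oscillation of a random series is nonrandom goes back to another paper of It\^o and Nisio \cite{IN2}, on Gaussian processes; see also Cambanis, Nolan and Rosi\'nski \cite{CNR}. Controlling all partial sums by the law of the limit is a step in the usual proofs of the It\^o--Nisio theorem. Nonsymmetric summands are handled by symmetrization and Fubini's theorem, as in \cite{BR}. No result of \cite{BR} or \cite{Kal} is used.

\subsection*{Definitions and notation}
Throughout, $(E,|\cdot|)$ is a separable Banach space. We write $D=\de$ for the space of right-continuous functions $x\colon[0,1]\to E$ with left limits. It is complete in the norm $\|x\|=\sup_t|x(t)|$. Random elements in $D$ are measurable with respect to the $\sigma$-algebra generated by the evaluations, and $X$ is symmetric if $X\eid -X$. If $T\subseteq[0,1]$ is dense and contains $1$, then by right-continuity $\|x\|=\sup_{t\in T}|x(t)|$, and the law of a random element in $D$ is determined by its finite dimensional distributions on $T$. The oscillation of $x$ on a countable set $I\subset[0,1]$ is
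\[
w_I(x)=\sup_{s,t\in I}|x(s)-x(t)|,\qquad w_\emptyset(x)=0.
\]
Expectations are Bochner integrals, and $\E[\xi;A]=\E(\xi\mathbf 1_A)$.

Besides Kolmogorov's zero--one law, we need two standard facts about the partial sums $\sigma_n$ of independent random vectors in a \emph{separable} Banach space. Both are also used in \cite{BR}, the first in the L\'evy--Ottaviani form.
\begin{itemize}
\item[(A)] (L\'evy's inequality; \cite{LT}, Proposition 2.3.) If the summands are symmetric, then $\P(\max_{n\le N}|\sigma_n|>a)\le2\P(|\sigma_N|>a)$ for all $a>0$ and $N\in\N$.
\item[(B)] (\cite{IN1}, Theorem 3.1.) If $\sigma_n$ converges in distribution, then it converges a.s.
\end{itemize}
We apply (B) only in $E$, at one time point at a time. For $E=\mathbb R$ it is L\'evy's equivalence theorem.

\section{The It\^o--Nisio theorem in $\de$}

In this section $X_1,X_2,\ldots$ are independent random elements in $D$, and $S_n=X_1+\cdots+X_n$.

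\begin{theorem}[\cite{BR}, Theorem 2.1]\label{thm}
Let $T$ be a dense subset of $[0,1]$ containing $1$, and let $Y$ be a random element in $D$. Assume that
\begin{equation}\label{fd}
\bigl(S_n(t_1),\ldots,S_n(t_k)\bigr)\cid\bigl(Y(t_1),\ldots,Y(t_k)\bigr)
\qquad\text{for all }k\in\N,\ t_1,\ldots,t_k\in T.
\end{equation}
Then the following statements hold for some random element $S\eid Y$ in $D$.
\begin{itemize}
\item[(i)] If the $X_j$ are symmetric, then $\|S_n-S\|\to0$ a.s.
\item[(ii)] In general, there are nonrandom $y_n\in D$, tending to $0$ at every point of $T$, such that
\begin{equation}\label{cen}
\|S_n+y_n-S\|\to0\qquad\text{a.s.}
\end{equation}
\item[(iii)] If $\{|S(t)|:t\in T\}$ is uniformly integrable and $\E X_j(\cdot)\in D$ for all $j$, then \textup{(ii)} holds with $y_n(t)=\E(S(t)-S_n(t))$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas, in which we keep the assumptions of the theorem. Fix a countable dense set $T_0\subseteq T$ with $1\in T_0$. By (B) and \eqref{fd}, the limit
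\begin{equation}\label{xi}
\xi(t)=\lim_{n\to\infty}S_n(t)
\end{equation}
exists a.s.\ for each $t\in T$, and $\xi$ has the same finite dimensional distributions on $T$ as $Y$.

\begin{lemma}\label{lem-cover}
For every $\varepsilon>0$, the set $T_0$ is a finite union of nonempty sets $I$ such that
\begin{equation}\label{good}
\P\bigl(w_I(Y)\ge\varepsilon\bigr)<1/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in[0,1]$. Since the paths of $Y$ are \ca, their oscillations on $T_0\cap(t-h,t)$ and on $T_0\cap[t,t+h)$ tend to $0$ as $h\downarrow0$. Hence both sets satisfy \eqref{good} for some nonrandom $h=h(t)>0$. Finitely many of the intervals $(t-h(t),t+h(t))$ cover $[0,1]$. Take the corresponding sets and discard the empty ones.
\end{proof}

\begin{lemma}\label{lem-local}
If the $X_j$ are symmetric and a nonempty set $I\subseteq T_0$ satisfies \eqref{good}, then
\[
L_I:=\limsup_{m,n\to\infty}\ \sup_{t\in I}|S_n(t)-S_m(t)|\le2\varepsilon\qquad\text{a.s.}
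\]
\end{lemma}

\begin{proof}
For a finite set $F\subseteq I$, the oscillation $w_F(x)$ is the maximum norm of the vector $(x(s)-x(t))_{s,t\in F}$ in $E^{F\times F}$. So (A), \eqref{fd} and the portmanteau theorem give
\[
\P\Bigl(\sup_n w_F(S_n)>\varepsilon\Bigr)
\le2\limsup_{N\to\infty}\P\bigl(w_F(S_N)\ge\varepsilon\bigr)
\le2\P\bigl(w_I(Y)\ge\varepsilon\bigr)<1.
\]
Letting $F\uparrow I$, we see that the event $\{\sup_n w_I(S_n)\le\varepsilon\}$ has positive probability. Fix $s\in I$. On this event,
\[
\sup_{t\in I}|S_n(t)-S_m(t)|\le|S_n(s)-S_m(s)|+2\varepsilon\qquad\text{for all }m,n,
\]
and so $\P(L_I\le2\varepsilon)>0$ by \eqref{xi}. But $L_I$ is measurable with respect to the tail $\sigma$-algebra of $\{X_j\}$. By the zero--one law, this probability equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(i): By the two lemmas, $\limsup_{m,n}\|S_n-S_m\|\le2\varepsilon$ a.s.\ for every $\varepsilon>0$. Thus $S_n$ is a.s.\ Cauchy in $(D,\|\cdot\|)$. Its limit $S$ satisfies $S(t)=\xi(t)$ a.s.\ for each $t\in T$, whence $S\eid Y$.

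\medskip
(ii): The random elements $X_j(\omega)-X_j(\omega')$, defined on the square of the probability space, are independent and symmetric. Their partial sums satisfy \eqref{fd} with the limit $Y-Y'$, where $Y'$ is an independent copy of $Y$. By (i) and Fubini's theorem we can fix $\omega'$ so that, with $x_n=S_n(\omega')\in D$, the sequence $S_n-x_n$ converges a.s.\ uniformly to a random element $Z$ in $D$. In view of \eqref{xi}, for each $t\in T$ the nonrandom limit $x(t)=\lim_n x_n(t)$ exists, and
\[
x(t)=\xi(t)-Z(t)\qquad\text{a.s.}
\]

Let $\{t_k\}$ be a monotone sequence in $T$. The sequence $\{\xi(t_k)\}$ has the same law as $\{Y(t_k)\}$, so it converges a.s. Since $Z(t_k)$ converges too, so does $x(t_k)$. For the same reason, $x(t_k)\to x(t)$ if $t_k\downarrow t\in T$. Hence $x$ has one-sided limits along $T$ everywhere and is right-continuous on $T$. It therefore extends to a function $y\in D$, given by $y(t)=\lim_{s\downarrow t,\,s\in T}x(s)$ for $t<1$ and $y(1)=x(1)$.

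Put $S=Z+y$ and $y_n=y-x_n$. Then \eqref{cen} holds and $y_n\to0$ on $T$. Again $S(t)=\xi(t)$ a.s.\ for each $t\in T$. So $S\eid Y$, and in the symmetric case $S$ agrees a.s.\ with the limit in (i).

\medskip
(iii): By right-continuity and Fatou's lemma, the whole family $\{|S(t)|:t\in[0,1]\}$ is uniformly integrable. In particular, $\E S(\cdot)\in D$. Take $y_n$ from (ii) and set $R_n=S-S_n-y_n$. By \eqref{cen}, $R_n$ is the a.s.\ limit of $S_m-S_n+y_m-y_n$ as $m\to\infty$, so it is independent of $S_n$. As $S_n(t)+R_n(t)$ is integrable, both terms are integrable by Fubini's theorem, and
\[
S(t)-\E S(t)=\bigl(S_n(t)-\E S_n(t)\bigr)+\bigl(R_n(t)-\E R_n(t)\bigr).
\]
Integrate this over an event $A\in\sigma(R_n)$. The first term on the right contributes $0$ by independence, and the left-hand side has mean zero. Therefore
\begin{equation}\label{identity}
\P(A)\,\E R_n(t)=\E[R_n(t);A]+\E[S(t)-\E S(t);A^c],\qquad t\in[0,1].
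\end{equation}
For $\varepsilon>0$ and $A=A_n=\{\|R_n\|\le\varepsilon\}$, this gives
\[
\P(A_n)\sup_t|\E R_n(t)|\le\varepsilon+\sup_t\E\bigl[|S(t)-\E S(t)|;A_n^c\bigr].
\]
By \eqref{cen}, $\P(A_n)\to1$, so the last term tends to $0$ by uniform integrability. Since $\varepsilon$ is arbitrary, $\E R_n\to0$ uniformly on $[0,1]$. Hence $y_n$ can be replaced in (ii) by $y_n+\E R_n=\E S-\E S_n\in D$.
\end{proof}

We end with two comments on the scope of the argument.

\begin{remark}
The assumption $\E X_j(\cdot)\in D$ in (iii) is redundant. Neither it nor the integrability of $X_j(t)$ was needed to derive \eqref{identity}. Take $A=\{\|R_n\|\le c\}$ in that identity, with $c$ so large that $\P(A)>0$. The first term on the right is \ca\ in $t$ by bounded convergence, and the second by uniform integrability. Thus $\E R_n\in D$, and so $\E S_n=\E S-y_n-\E R_n\in D$ for every $n$.
\end{remark}

\begin{remark}
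Lemma~\ref{lem-local} holds, with the same proof, for processes indexed by any countable set $T_0$. So a series of independent symmetric processes that satisfies \eqref{fd} on $T_0$ converges a.s.\ uniformly on $T_0$ whenever $Y$ has the covering property of Lemma~\ref{lem-cover}. This is the case, for instance, if $T_0$ is dense in a first countable compact space on which $Y$ has continuous paths. The covering property cannot be omitted. Let $T_0=\N$ and $X_j=r_j\mathbf 1_{\{j\}}$, where the $r_j$ are independent random signs. Then $Y=(r_j)$ is bounded, but for $\varepsilon=1$ only singletons satisfy \eqref{good}, and the series diverges in $\ell^\infty$.
\end{remark}

\end{document}
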